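\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{remarks}[remark]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\begin{document}

\noindent{\Large\bf Infinite order decoupling and Grothendieck's inequality
without convexity}
\medskip

\hfill\rule{4.6in}{1pt}\smallskip

\hfill\parbox{4.6in}{\small We prove Grothendieck's inequality for bilinear
maps with values in $L^p$, $0\le p<1$. More generally, if a quasi-Banach space
$Z$ has finite cotype, then the inequality holds for $L^2(Z)$-valued maps if
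and only if Gaussian quadratic forms in $Z$ can be decoupled. The proof rests
on an infinite order decoupling inequality, which we deduce from the one of
order two in every quasi-Banach space. As a consequence, Grothendieck's
inequality holds in probability for arbitrary random matrices, with no
independence and no moments.}\smallskip

\hfill\rule{4.6in}{1pt}\smallskip

\hfill\parbox{4.6in}{\small{\bf KEY WORDS}: decoupling, Gaussian chaos,
quasi-Banach space, Grothendieck's inequality, cotype, projective tensor
product, random bimeasure, double stochastic integral.}\smallskip

\hfill\rule{4.6in}{1pt}

{\small\tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}
A decoupling inequality compares a polynomial in independent random variables
with the multilinear form in which every argument receives its own copy of
these variables. The subject began with \cite{MT,Kwa} (see the monograph
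\cite{PG}). Szulga \cite{Szu} proposed to handle all degrees at once, by
estimates of the type
\begin{equation}\label{intro-dec}
\Big\|\sum_k Q_k\Big\|_2\le C\,\Big\|\sum_k c^k\,\ov Q_k\Big\|_2 ,
\end{equation}
where $Q_k$ is a homogeneous chaos of degree $k$ and $\ov Q_k$ is its
normalized decoupled version (in \cite{Szu}, $C=1$). For coefficients in a
Banach space, exponential constants are provided by \cite{Kwa,CMS}.

As Szulga observed, most methods of the theory depend on convexity. However,
random forms and stochastic integrals without moments take values in $L^p$,
$0\le p<1$. In such spaces an average of small vectors need not be small.
Kalton \cite{Kal} discovered that decoupling then becomes a geometric condition
already in degree two. It holds in $L^p$ and in $L^p/H^p$, and it fails in the
Schatten class $S_p$, $0<p<1$. He also connected it with a possible extension
of Grothendieck's inequality.

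The question is the following. Let $B:C(S)\times C(S')\to Z$ be a bounded
bilinear map into a quasi-Banach space. Is it true that
\begin{equation}\label{GT}
\Big\|\sum_k B(x_k,y_k)\Big\|\le K\,\|B\|\,
\Big\|\Big(\sum_k x_k^2\Big)^{1/2}\Big\|\,
\Big\|\Big(\sum_k y_k^2\Big)^{1/2}\Big\|\ ?
\end{equation}
For a normed space $Z$ this is Grothendieck's theorem (cf.\ \cite{Pis3}). That
theorem writes $\sum x_k\otimes y_k$ as an average of bounded elementary
tensors, which is of no help when $Z$ is not locally convex. What must be shown
is that the image of the unit balls under $B$ has a bounded convex hull, that
is, that $B$ factors through a Banach space.

For linear operators the factorization theory has long been available in this
setting \cite{Mau,KMS,KT}. In particular, an operator from $C(S)$ into $L^0$
becomes bounded in $L^2$ after a change of density. A bilinear map need not even
become bounded in $L^1$ (Section \ref{limits}). The bilinear result known so
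far, due to Kalton, concerns two spaces of type 2 (see \cite{Kal}, and
\cite{Die} for an account of the case of $L^0$). To our knowledge, \eqref{GT}
has remained open even for $Z=L^p$.

We prove \eqref{GT} for every $Z$ of finite cotype with the decoupling property.
Conversely, \eqref{GT} for the space $L^2(Z)$ implies that property (Theorem
\ref{lattices}). If $Z$ has cotype 2, then the spaces of continuous functions
may be replaced by any Banach spaces with the bounded approximation property
whose duals have cotype 2, for instance by nuclear $C^*$-algebras or the disc
algebra (Theorem \ref{abstract}).

The case of $L^0$ has an elementary formulation. Let $(b_{ij})$ be any random
matrix, and let $u_i,v_j$ be nonrandom unit vectors in a Hilbert space. Then,
with an absolute constant $C$,
\begin{equation}\label{prob}
\sup_{|s_i|,|t_j|\le1}\P\Big(\Big|\sum b_{ij}s_it_j\Big|>1\Big)\le\eta
\ \Longrightarrow\
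\P\Big(\Big|\sum b_{ij}\langle u_i,v_j\rangle\Big|>C\eta^{-4}\Big)\le5\eta .
\end{equation}
Dually, the vectors $u_i,v_j$ can be rounded to random signs so that
\emph{every} matrix keeps a fixed fraction of its value with a fixed positive
probability (Theorem \ref{signs}).

Although \eqref{GT} is quadratic, the proof needs chaoses of all orders. We
apply $B$ to two Gaussian polynomials of uncontrolled degree and expand the
result in Hermite series. The exponential constants in \eqref{intro-dec} are
what makes this series summable.

Section 2 shows that decoupling of order two implies \eqref{intro-dec} in every
quasi-Banach space. The bilinear theorems are proved in Section 3, and their
probabilistic forms in Section 4. Section 5 deals with double stochastic
integrals and with higher degrees.

\section{GAUSSIAN POLYNOMIALS IN QUASI-BANACH SPACE}
\subsection{Notation}
All spaces are real; complex spaces are regarded as real ones. The letters $E,F$
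denote Banach spaces, and $Z$ denotes a quasi-Banach space. By the
Aoki--Rolewicz theorem we may assume that, for some $0<p\le1$,
\[
\|z+z'\|^p\le\|z\|^p+\|z'\|^p,\qquad z,z'\in Z .
\]
For a random vector $\xi$ put $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. The space
$L^2(Z)$, taken over $[0,1]$, satisfies the same $p$-triangle inequality, and we
identify $L^2(L^2(Z))$ with $L^2(Z)$. We take expectations only of vectors with
values in a Banach space or in a finite dimensional subspace of $Z$.

By $(\eps_k)$ and $(g_k)$ we denote a Rademacher and a standard Gaussian
sequence. By $G,G',G_1,G_2,\dots$ we denote independent standard Gaussian
vectors in $\R^n$, with law $\gamma_n$. No constant depends on $n$. The space
$Z$ has \emph{cotype} $q$, $2\le q<\infty$, if
\[
\Big(\sum\|z_k\|^q\Big)^{1/q}\le C_q\Big\|\sum\eps_kz_k\Big\|_2
\]
for all finite sequences. By Minkowski's inequality, $L^2(Z)$ then has cotype
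$q$ with the same constant.

Let $f:(\R^n)^k\to Z$ be symmetric and $k$-linear. Denote by $Q_k(f)$ the
component of $f(G,\dots,G)$ in the $k$-th Wiener chaos, and put
\[
\ov Q_k(f)=\sqrt{k!}\,f(G_1,\dots,G_k).
\]
For $Z=\R$ these two variables have the same $L^2$-norm. We use two standard
identities. They are linear, so they hold for vector coefficients as well. If
$k\ge1$ and $G$ is realized as $k^{-1/2}(G_1+\dots+G_k)$, then (cf.\ \cite{Kwa})
\begin{equation}\label{cond}
Q_k(f)=k^{k/2}\,\E[\,f(G_1,\dots,G_k)\,|\,G\,].
\end{equation}
For a polynomial $P:\R^n\to Z$, with $\partial_h$ the derivative in the
direction $h$,
\begin{equation}\label{Stroock}
P(G)=\sum_{k\ge0}\frac{Q_k(f_k)}{k!},\qquad
f_k(h_1,\dots,h_k)=\E\,\partial_{h_1}\cdots\partial_{h_k}P(G).
\end{equation}

Let $\Pi_k$ be the projection onto the $k$-th chaos. The operators
$N_t=\sum t^k\Pi_k$, $0<t<1$, are given by
$N_t\phi(z)=\E\phi(tz+\sqrt{1-t^2}\,G)$. Hence they are contractions on
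$L^2(\gamma_n;E)$. On polynomials $\partial_hN_t=tN_t\partial_h$, and in general
\begin{equation}\label{deriv}
\partial_hN_t\phi(z)=\frac t{\sqrt{1-t^2}}\,
\E\,\langle h,G\rangle\,\phi(tz+\sqrt{1-t^2}\,G).
\end{equation}

\subsection{Expectation of a polynomial}
Consider the following substitute for Jensen's inequality, with $D\ge1$:
\begin{equation}\label{J}
\|\E Q(G)\|\le D\,\|Q(G)\|_2\qquad\text{for all quadratic forms }Q:\R^n\to Z .
\end{equation}
It extends to all degrees at an exponential cost.

\begin{lemma}\label{Jensen}
Assume \eqref{J}. If $P:\R^n\to Z$ is a polynomial of degree at most $k$, then
\[
\|\E P(G)\|\le 2^{1/p}\,(3^{1/p}eD)^{k/2}\,\|P(G)\|_2 .
\]
\end{lemma}
\begin{proof}
First let $P(z)=f(z,\dots,z)$, where $f$ is symmetric and $2r$-linear, $r\ge1$.
Put
\[
\zeta=\frac{(2r)!}{2^r}\,f(G_1,G_1,G_2,G_2,\dots,G_r,G_r).
\]
Wick's formula gives $\E P(G)=\E\zeta/r!$. Since $\zeta$ is a quadratic form in
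each $G_i$, we may apply \eqref{J} to one variable at a time, and get
$\|\E\zeta\|\le D^r\|\zeta\|_2$.

Let $w(\pm1)=1/2$ and $w(0)=-1$. The sum $\sum_tw(t)t^j$ equals 1 for even
$j\ge2$, and vanishes for all other $j\ge0$. The only monomial of degree $2r$ in
$t_1,\dots,t_r$ with all exponents at least 2 is $t_1^2\cdots t_r^2$. Therefore
\[
\zeta=\sum_{t\in\{-1,0,1\}^r}w(t_1)\cdots w(t_r)\,P(t_1G_1+\dots+t_rG_r).
\]
The vector $P(\sum t_iG_i)$ has the law of $|t|^{2r}P(G)$, and $|t|^{2r}\le
r^r$. Hence $\|\zeta\|_2\le3^{r/p}r^r\|P(G)\|_2$. As $r^r\le e^rr!$,
\begin{equation}\label{hom}
\|\E P(G)\|\le(3^{1/p}eD)^r\,\|P(G)\|_2 .
\end{equation}

In general, pass to the even part of $P$. This preserves the expectation and
multiplies $\|P(G)\|_2$ by at most $2^{1/p}$. Write the even part as
$\sum_{j\le r}P_{2j}$, where $P_{2j}$ is homogeneous of degree $2j$ and
$r\le k/2$. The case $r=0$ is trivial. Otherwise, apply \eqref{hom} to the
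homogeneous polynomial
\[
(z,h)\mapsto\sum_{j\le r}P_{2j}(z)\,(|h|^2/m)^{r-j},\qquad(z,h)\in\R^n\times\R^m,
\]
and let $m\to\infty$. Under $\gamma_m$, every power of $|h|^2/m$ tends to 1 in
$L^2$.
\end{proof}

\subsection{Upper and lower decoupling}
\noindent{\bf Definition.} The space $Z$ has the \emph{decoupling property} if
$\|Q_2(f)\|_2\le C\|\ov Q_2(f)\|_2$ for some $C$ and all symmetric bilinear maps
$f:\R^n\times\R^n\to Z$.

\begin{theorem}\label{dec}
For a quasi-Banach space $Z$ the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ has the decoupling property.
\item[(ii)] Inequality \eqref{J} holds for some $D$.
\item[(iii)] For some $c_0\ge1$, all $k$ and all symmetric $k$-linear $f$,
\begin{equation}\label{homdec}
\|Q_k(f)\|_2\le c_0^k\,\|\ov Q_k(f)\|_2 .
\end{equation}
\item[(iv)] For some $c$ and all finite sequences $(f_k)$,
\[
\Big\|\sum_{k\ge0}Q_k(f_k)\Big\|_2\le
8^{1/p}\,\Big\|\sum_{k\ge0}c^k\,\ov Q_k(f_k)\Big\|_2 .
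\]
\end{itemize}
The constants $c_0$ and $c$ depend only on $p$ and $D$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $Q(z)=f(z,z)$ with $f$ symmetric. The vector
$Q(G)-Q(G')=f(G+G',G-G')$ has the law of $2f(G,G')$. Thus $\|\ov Q_2(f)\|_2$, and
by (i) also $\|Q_2(f)\|_2$, is at most a constant times $\|Q(G)\|_2$. Now use
$\E Q(G)=Q(G)-Q_2(f)$.

(ii)$\Rightarrow$(iii). In \eqref{cond}, the vectors $G_i-k^{-1/2}G$ form a
Gaussian family independent of $G$. Given $G$, the vector $f(G_1,\dots,G_k)$ is
a polynomial of degree at most $k$ in this family. Apply Lemma \ref{Jensen}
conditionally, and use $k^{k/2}\le e^{k/2}\sqrt{k!}$.

(iii)$\Rightarrow$(iv). Let $c=2^{1/p}c_0$ and $\Sigma_k=\sum_{j\ge k}c^j\,\ov
Q_j(f_j)$. For $k\ge1$, a change of the sign of $G_k$ turns $\Sigma_0$ into
$\Sigma_0-2\Sigma_k$. Hence $\|\Sigma_k\|_2^p\le2\|\Sigma_0\|_2^p$, and
\begin{equation}\label{comp}
\|c^k\,\ov Q_k(f_k)\|_2^p=\|\Sigma_k-\Sigma_{k+1}\|_2^p\le4\|\Sigma_0\|_2^p,
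\qquad k\ge0 .
\end{equation}
By \eqref{homdec}, $\|Q_k(f_k)\|_2^p\le4\cdot2^{-k}\|\Sigma_0\|_2^p$. Sum over
$k$.

The implication (iv)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{remarks}\label{examples}\
\begin{enumerate}
\item A real Gaussian quadratic form satisfies $|\E Q|^p\le C_p\E|Q|^p$, by the
equivalence of its moments. Fubini's theorem then gives \eqref{J} in $L^p$,
$0<p\le1$. It also shows that \eqref{J} passes from $Z$ to $L^2(Z)$.
\item Kalton \cite{Kal} works with Rademacher forms. Decoupling for these
implies the Gaussian property above, by the central limit theorem.
\item The infinite order \emph{lower} inequality
$\|\sum\ov Q_k\|_2\le C\|\sum c^kQ_k\|_2$ forces local convexity. Indeed, by the
argument for \eqref{comp} it gives $\|\E P(G)\|\le4^{1/p}C\|P(G)\|_2$ for all
polynomials. By density the same holds for simple functions, so the unit ball
of $Z$ has a bounded convex hull.
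\end{enumerate}
\end{remarks}

\section{DECOUPLING AND BILINEAR MAPS}
\subsection{Admissible spaces}
A bounded bilinear map $B:E\times F\to Z$ defines a linear map $\wt B$ on
$E\otimes F$. Our goal is the estimate
\begin{equation}\label{convex}
\Big\|\sum_kB(x_k,y_k)\Big\|\le K\,\|B\|\sum_k\|x_k\|\,\|y_k\| ,
\end{equation}
that is, the continuity of $\wt B$ in the projective norm $\|\cdot\|_\pi$. We
first isolate the linear information that the proof requires.
\medskip

\noindent{\bf Definition.} Fix $Z$ and $\kappa\ge1$. A finite dimensional normed
space $E$ is \emph{$\kappa$-regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $E^*$ has cotype 2 with constant $\kappa$.
\item[(R2)] Let $X=L^2(E)$, over any probability space, and let $T:X\to L^2(Z)$
be a bounded operator. For $\Theta\in L^2(\gamma_n;X)$ put $\theta_k=\int
h_k\Theta(h)\,d\gamma_n(h)$. Then
\[
\Big\|\sum_{k\le n}g_k\,T\theta_k\Big\|_2\le\kappa\,\|T\|\,\|\Theta\|_2 .
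\]
\end{itemize}
A Banach space $E$ is \emph{admissible} if there is $\kappa$ with the following
property. For every finite subset $A$ of its unit ball and every $\delta>0$,
there are a $\kappa$-regular space $E_0$ and an operator $j:E_0\to E$,
$\|j\|\le\kappa$, such that each point of $A$ is within $\delta$ of the image of
the unit ball of $E_0$.
\medskip

By approximation, it is enough to check (R2) for $X=\ell_2^m(E)$, $m\ge1$, and
for simple $\Theta$. Examples are given in Section \ref{some}.

\begin{lemma}\label{mult}
Let $E,F$ be $\kappa$-regular. There is $\kappa_1=\kappa_1(\kappa)$ such that
\[
\Big\|\int M\phi\otimes\psi\,d\gamma_n\Big\|_\pi\le
\kappa_1\,\|M\|\,\|\phi\|_2\,\|\psi\|_2
\]
for every bounded operator $M$ on the scalar space $L^2(\gamma_n)$ and all
$\phi\in L^2(\gamma_n;E)$, $\psi\in L^2(\gamma_n;F)$.
\end{lemma}
\begin{proof}
By (R1) and Pisier's factorization theorem \cite[Chapter 4]{Pis1}, each real
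bilinear form $b$ of norm 1 on $E\times F$ can be written as $b(x,y)=\langle
Ux,Vy\rangle$. Here $U,V$ map into a Hilbert space and
$\|U\|\|V\|\le\kappa_1(\kappa)$. The value of $b$ on our tensor is $\int\langle
MU\phi,V\psi\rangle\,d\gamma_n$. Apply the Schwarz inequality and take the
supremum over $b$.
\end{proof}

For $\alpha\subset\{1,\dots,m\}$ let $\alpha'$ be its complement, and let
$\partial^\alpha=\prod_{i\in\alpha}\partial_{G_i}$. This is a derivative in
random directions.

\begin{lemma}\label{random-der}
Let $E,F$ be $\kappa$-regular, and let $\beta:L^2(\gamma_n;E)\times
L^2(\gamma_n;F)\to L^2(Z)$ be bounded and bilinear. Then, for polynomials
$\phi,\psi$ and $\alpha\subset\{1,\dots,m\}$,
\[
\|\beta(\partial^\alpha N_{1/2}\phi,\ \partial^{\alpha'}N_{1/2}\psi)\|_2\le
\kappa^mm^{m/2}\,\|\beta\|\,\|\phi\|_2\,\|\psi\|_2 .
\]
\end{lemma}
\begin{proof}
Let $0<s<1$, and let $\phi,\psi$ be square integrable. Apply (R2) to
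$T=\beta(\cdot,\psi)$ and $\Theta(h)=\phi(s\,\cdot+\sqrt{1-s^2}\,h)$. Since
$\|\Theta\|_2=\|\phi\|_2$, formula \eqref{deriv} shows that the bilinear map
\[
(\phi,\psi)\mapsto\beta(\partial_{G_1}N_s\phi,\psi)\in L^2(L^2(Z))=L^2(Z)
\]
has norm at most $\kappa s(1-s^2)^{-1/2}\|\beta\|$. This map is of the same kind
as $\beta$, so the step can be repeated with a new independent direction.

If $a=|\alpha|\ge1$, repeat it $a$ times with $s=2^{-1/a}$. Then
$s^2/(1-s^2)=(4^{1/a}-1)^{-1}\le a$, and on polynomials
\[
\partial^\alpha N_{1/2}=s^{a(a-1)/2}\prod_{i\in\alpha}(\partial_{G_i}N_s).
\]
Thus the first variable costs a factor of at most $\kappa^aa^{a/2}$. For $a=0$
it costs nothing, because $N_{1/2}$ is a contraction. Treat the second variable
in the same way.
\end{proof}

\subsection{The main estimate}
We bound the unknown constant by a fixed number plus a small multiple of itself.
This device is familiar from proofs of the linear theorems
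\cite{Pis1,KT,Ble}, and the lifting in Step 1 below is Pisier's. The new part is
Step 3, which takes the place of Jensen's inequality in $Z$.

\begin{theorem}\label{main}
Let $Z$ have the decoupling property, and let $E,F$ be admissible with constant
$\kappa$. Then \eqref{convex} holds for every bounded bilinear map $B:E\times
F\to Z$, with $K=K(p,D,\kappa)$.
\end{theorem}
\begin{proof}
Inequality \eqref{convex} involves finitely many vectors. Composing $B$ with the
operators $j$ from the definition and letting $\delta\to0$, we may assume that
$E$ and $F$ are $\kappa$-regular, at the cost of a factor $\kappa^2$. Let
$\|B\|=1$, and put
\[
K=\sup\{\|\wt Bu\|:\|u\|_\pi\le1\}.
\]
This number is finite, because $E\otimes F$ has finite dimension. Fix $u$ with
$\|u\|_\pi<1$, and write
\[
u=\sum_{k\le n}x_k\otimes y_k,\qquad\sum\|x_k\|^2\le1,\quad\sum\|y_k\|^2\le1 .
\]

\emph{Step 1: lifting.} Rademacher averages in $E^*$ are at most
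$\sqrt{\pi/2}$ times Gaussian ones. So, by (R1), the functional $\sum
g_kx_k^*\mapsto\sum x_k^*(x_k)$ has norm at most $\sqrt{\pi/2}\,\kappa$ on its
domain in $L^2(\gamma_n;E^*)$. A Hahn--Banach extension is represented by some
$\phi\in L^2(\gamma_n;E)$ with $\Pi_1\phi=\sum g_kx_k$. Pass to the odd part of
$\phi$. Then truncate its Hermite series, which converges in $L^2(\gamma_n;E)$
since $\dim E<\infty$. Do the same in $F$. We obtain polynomials $\phi,\psi$
with
\[
\Pi_0\phi=0,\quad\Pi_0\psi=0,\quad\Pi_1\phi=\sum g_kx_k,\quad
\Pi_1\psi=\sum g_ky_k,\quad\|\phi\|_2,\|\psi\|_2\le2\kappa .
\]
Put $L=4\kappa^2$. For $0<t<1/2$, to be chosen later, consider the $Z$-valued
polynomial
\[
P(z)=B(N_t\phi(z),N_t\psi(z)).
\]
As $E$ and $F$ are normed spaces,
\begin{equation}\label{size}
\E\|P(G)\|\le\|N_t\phi\|_2\,\|N_t\psi\|_2\le L .
\end{equation}

\emph{Step 2: the mean.} We have
\[
\int N_t\phi\otimes N_t\psi\,d\gamma_n=\int N_{t^2}\phi\otimes\psi\,d\gamma_n
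=t^2u+\int M\phi\otimes\psi\,d\gamma_n ,
\]
where $M=\sum_{k\ge2}t^{2k}\Pi_k$ has norm $t^4$. By Lemma \ref{mult},
\begin{equation}\label{mean}
\|\E P(G)-t^2\wt Bu\|\le L\kappa_1t^4K .
\end{equation}

\emph{Step 3: the deviation from the mean.} Define a bilinear map on
$L^2(\gamma_n;E)\times L^2(\gamma_n;F)$ by
\begin{align*}
\beta(\phi',\psi')&=\wt B\int N_{2t}\phi'\otimes N_{2t}\psi'\,d\gamma_n\\
&=B(\Pi_0\phi',\Pi_0\psi')+
\wt B\int(N_{4t^2}-\Pi_0)\phi'\otimes\psi'\,d\gamma_n .
\end{align*}
The first term is a single value of $B$, so it does not involve $K$. Lemma
\ref{mult} applies to the second term. Hence
\begin{equation}\label{beta}
\|\beta\|^p\le1+(4\kappa_1t^2K)^p .
\end{equation}
Let $f_m$ be the coefficients of $P$ in \eqref{Stroock}. Since
$\partial^\alpha N_t=(2t)^{|\alpha|}N_{2t}\,\partial^\alpha N_{1/2}$, the Leibniz
rule gives
\[
f_m(G_1,\dots,G_m)=(2t)^m\sum_{\alpha\subset\{1,\dots,m\}}
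\beta(\partial^\alpha N_{1/2}\phi,\ \partial^{\alpha'}N_{1/2}\psi).
\]
There are $2^m$ terms, and each is estimated by Lemma \ref{random-der}. Now we
use the decoupling inequality \eqref{homdec}:
\begin{align*}
\frac{\|Q_m(f_m)\|_2}{m!}&\le\frac{c_0^m}{\sqrt{m!}}\,\|f_m(G_1,\dots,G_m)\|_2\\
&\le\frac{c_0^m}{\sqrt{m!}}\,2^{m/p}(2t)^m\kappa^mm^{m/2}L\,\|\beta\|
\le L\,(At)^m\|\beta\| ,
\end{align*}
where $A=2^{1+1/p}\sqrt e\,c_0\kappa$. Assume that $(At)^p\le1/2$. Summing over
$m\ge1$, we obtain
\begin{equation}\label{fluct}
\|P(G)-\E P(G)\|_2^p\le2L^p(At)^p\,\|\beta\|^p .
\end{equation}

\emph{Step 4: absorption.} The $p$-triangle inequality holds pointwise, so
\[
\|\E P(G)\|^p\le\E\|P(G)\|^p+\E\|P(G)-\E P(G)\|^p .
\]
Insert \eqref{size}--\eqref{fluct}, and take the supremum over $u$. This gives
\[
(t^2K)^p\le2L^p+L^p\big[\,2(4\kappa_1At)^p+(\kappa_1t^2)^p\,\big]\,(t^2K)^p .
\]
Choose $t=t(p,D,\kappa)$ so small that the coefficient of $(t^2K)^p$ on the
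right is at most $1/2$. Then $K\le4^{1/p}L\,t^{-2}$.
\end{proof}

\subsection{Grothendieck's inequality in some spaces}\label{some}
\subsubsection{\em Banach lattices}
The next lemma belongs to the linear theory (cf.\ \cite{KMS}). We include a
short proof.

\begin{lemma}\label{little}
Let $Z$ have cotype $q$. Let $T:\ell_\infty^d\to Z$ be linear, and let
$\xi=\sum g_kx_k$, where $x_k\in\ell_\infty^d$ and $\sum x_k^2\le1$
coordinatewise. Then $\|T\xi\|_2\le C\|T\|$, with $C=C(p,q,C_q)$.
\end{lemma}
\begin{proof}
Let $\|T\|=1$. Denote by $a(\delta)$ the supremum of $\|T\zeta\|_2$ over random
vectors $\zeta$ in $[-1,1]^d$ with $\E|\zeta|\le\delta$ coordinatewise. Clearly
$a(\delta)^2\le\min(1,d\delta)$. Take independent copies
$\zeta_1,\dots,\zeta_N$ of such a vector, and put
$\zeta_i'=\zeta_i\prod_{l<i}(1-|\zeta_l|)$, coordinatewise. Then
$\sum|\zeta_i'|\le1$, so $\sum\|T\zeta_i'\|^q\le C_q^q$ at every sample point.
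Hence $\|T\zeta_i'\|_2\le C_qN^{-1/q}$ for some $i$. Also,
$\zeta_i-\zeta_i'\in[-1,1]^d$ and $\E|\zeta_i-\zeta_i'|\le N\delta^2$. Therefore
\[
a(\delta)^p\le C_q^pN^{-p/q}+a(N\delta^2)^p .
\]
Use this with $\delta=2^{-j}$ and $N=2^{j-1}$, so that $N\delta^2=2^{-j-1}$, and
iterate. Since $a(0+)=0$, we get $a(\delta)\le C'\delta^{1/q}$ with
$C'=C'(p,q,C_q)$.

Now write $\xi=\sum_{l\ge0}\xi\,1_{\{l\le|\xi|<l+1\}}$, coordinatewise. The
Gaussian tail bound gives
\[
\|T\xi\|_2^p\le\sum_{l\ge0}(l+1)^p\,a(e^{-l^2/2})^p\le C^p.\qedhere
\]
\end{proof}

\begin{theorem}\label{lattices}
For a quasi-Banach space $Z$ of finite cotype the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ has the decoupling property.
\item[(ii)] There is $K$ such that \eqref{GT} holds for all compact spaces
$S,S'$ and all bounded bilinear maps $B:C(S)\times C(S')\to L^2(Z)$.
\item[(iii)] There is $K$ such that \eqref{GT} holds for all Banach lattices
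$E,F$ and all bounded bilinear maps $B:E\times F\to L^2(Z)$.
\end{itemize}
The constant $K$ depends only on $p,q,C_q$ and $D$. In particular, \eqref{GT}
holds for maps with values in $L^p$, $0<p<1$, with $K=K(p)$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The hypotheses pass to $L^2(Z)$, so it is enough to
consider $Z$-valued maps. We claim that $\ell_\infty^d$ is $\kappa$-regular with
$\kappa=\kappa(p,q,C_q)$. Condition (R1) follows from Khinchine's inequality. To
check (R2), let $\Theta$ take values in $\ell_2^m(\ell_\infty^d)$, and put
$e_i^2=\int\max_s\Theta(h)(i,s)^2\,d\gamma_n(h)$. Then $\sum
e_i^2=\|\Theta\|_2^2$. By Bessel's inequality $\theta_k(i,s)=e_ix_k(i,s)$, where
$\sum_kx_k(i,s)^2\le1$. The operator
\[
\ell_\infty^{md}\ni x\mapsto T\big((e_ix(i,s))_{i,s}\big)\in L^2(Z)
\]
has norm at most $\|T\|\|\Theta\|_2$. Lemma \ref{little}, applied to this
operator, gives (R2).

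A partition of unity $(\varphi_i)$ on $S$ defines an operator
$j:\ell_\infty^d\to C(S)$ of norm 1. For a fine enough partition and suitable
points $s_i$, each of finitely many given functions $x$ is close to
$j((x(s_i))_i)$. So $C(S)$ is admissible, and Theorem \ref{main} gives
\eqref{convex}. It remains to use the scalar Grothendieck inequality,
\begin{equation}\label{scalar}
\Big\|\sum x_k\otimes y_k\Big\|_\pi\le K_G\,
\Big\|\Big(\sum x_k^2\Big)^{1/2}\Big\|_\infty
\Big\|\Big(\sum y_k^2\Big)^{1/2}\Big\|_\infty .
\end{equation}

(ii)$\Rightarrow$(iii). This is Krivine's argument (cf.\ \cite[1.d and
1.f]{LT}). The ideal generated by $e=(\sum x_k^2)^{1/2}$, with unit ball
$[-e,e]$, is a space $C(S)$ in which $e$ is the constant 1. Its inclusion into
$E$ has norm $\|e\|$. Do the same in $F$, and restrict $B$.

(iii)$\Rightarrow$(i). Let $Q(z)=f(z,z)$ with $f$ symmetric. Define
$B:\ell_2^m\times\ell_2^m\to L^2(Z)$ by
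\[
B(a,b)=f\Big(\sum a_iG_i,\sum b_iG_i\Big).
\]
Polarization and rotation invariance give $\|B\|\le2^{1/p}\|Q(G)\|_2$. Apply
(iii) to the unit vector basis:
\[
\Big\|\frac1m\sum_{i\le m}Q(G_i)\Big\|_2\le2^{1/p}K\,\|Q(G)\|_2 .
\]
Since $Q$ takes values in a finite dimensional space, the left side tends to
$\|\E Q(G)\|$ as $m\to\infty$. This is \eqref{J}.
\end{proof}

\subsubsection{\em Duals of cotype 2}
We use the theorem of Kalton and Tam \cite{KT} in the following form. Let $X$ be
a Banach space and $Y$ a quasi-Banach space, and let $X^*$ and $Y$ have cotype
2. Then there is $C$ such that every finite rank operator $T:X\to Y$ factors as
$T=VU$ through a Hilbert space, with $\|U\|\|V\|\le C\|T\|$.

\begin{theorem}\label{abstract}
Let $E,F$ be Banach spaces with the bounded approximation property, and let
$E^*,F^*$ have cotype 2. Let $Z$ have cotype 2 and the decoupling property. Then
there is $K$ such that \eqref{convex} holds for all bounded bilinear maps
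$B:E\times F\to Z$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} it suffices to show that $E$ is admissible. Given a finite
subset of the unit ball, choose a finite rank operator $R$ on $E$ that moves its
points by at most $\delta$, with $\|R\|$ bounded by the approximation constant.
Put $E_0=E/\ker R$, and let $j:E_0\to E$ be induced by $R$. Since $E_0^*\subset
E^*$, condition (R1) holds.

Let $T:\ell_2^m(E_0)\to L^2(Z)$, and let $\Theta$ be simple. Compose $T$ with
the quotient map from $\ell_2(E)$, and lift $\Theta$ to a simple function
$\Theta'$ in $\ell_2(E)$ with $\|\Theta'\|_2\le2\|\Theta\|_2$. The composed
operator has finite rank. It therefore equals $VU$ as above, with a constant
depending only on the pair $(\ell_2(E),L^2(Z))$. By Bessel's inequality,
\[
\Big\|\sum g_kT\theta_k\Big\|_2\le
\|V\|\Big(\sum\|U\theta_k'\|^2\Big)^{1/2}\le\|V\|\,\|U\Theta'\|_2
\le2C\,\|T\|\,\|\Theta\|_2 .
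\]
This is (R2).
\end{proof}

\begin{remark}
The theorem applies to $C^*$-algebras with the bounded approximation property
\cite{Tom} and to the disc algebra \cite{Bou}. As $Z$ one may take $L^p$ or
$L^p/H^p$ (see \cite{Pis2} for the cotype of the latter, and \cite{Kal} for
decoupling). For such $C^*$-algebras, the scalar theorem of Pisier and Haagerup
(cf.\ \cite{Pis3}) turns \eqref{convex} into
\[
\Big\|\sum B(x_k,y_k)\Big\|\le K'\|B\|\,
\Big\|\sum(x_k^*x_k+x_kx_k^*)\Big\|^{1/2}
\Big\|\sum(y_k^*y_k+y_ky_k^*)\Big\|^{1/2}.
\]
\end{remark}

\subsection{Limitations}\label{limits}
Theorem \ref{lattices} shows that decoupling cannot be dispensed with. The
assumption on the duals is also necessary, once we pass to $\ell_2$-sums.

\begin{proposition}
If \eqref{convex} holds, with a fixed $K$, for all bounded bilinear maps
$\ell_2(E)\times\ell_2\to\ell_{2/3}$, then $E^*$ has cotype 2.
\end{proposition}
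\begin{proof}
Let $x_1^*,\dots,x_n^*\in E^*$, $a_k=\|x_k^*\|$ and
$\rho=\|\sum\eps_kx_k^*\|_2$. The space $L^2(\{-1,1\}^n;E)$ is 1-complemented in
$\ell_2(E)$. On its product with $\ell_2$ define
\[
B(\phi,y)=\big(y_k\,x_k^*(\E\eps_k\phi)\big)_{k\le n}.
\]
By symmetry of the signs, $\sum|x_k^*(\E\eps_k\phi)|\le\rho\|\phi\|_2$. So
$\|B\|\le\rho$, by H\"older's inequality. Choose $x_k$ with $\|x_k\|\le a_k$ and
$x_k^*(x_k)\ge a_k^2/2$. Apply \eqref{convex} to the pairs $(\eps_kx_k,a_ke_k)$,
where $(e_k)$ is the basis of $\ell_2$. We get
$\frac12(\sum a_k^2)^{3/2}\le K\rho\sum a_k^2$.
\end{proof}

\begin{remarks}
Since $\ell_2$ is a quotient of $C[0,1]$, both examples below can be transferred
to $C[0,1]$.
\begin{enumerate}
\item There is no trilinear version of \eqref{convex}. The map
$(x,y,z)\mapsto(x_ky_kz_k)$ is bounded from $\ell_2\times\ell_2\times\ell_2$
into $\ell_{2/3}$, and the unit vectors of $\ell_{2/3}$ have an unbounded convex
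hull. Stable variables embed $\ell_{2/3}$ into $L^0$, so the same is true there.
\item The results cannot be reduced to the normed case by a change of density.
Let $(\xi_k)$ be independent standard Cauchy variables. The form
$B(x,y)=\sum\xi_kx_ky_k$ is bounded from $\ell_2\times\ell_2$ into every $L^p$,
$p<1$. However, $\sup_k\E1_A|\xi_k|=\infty$ whenever $\P(A)>0$.
\end{enumerate}
\end{remarks}

\section{RANDOM BILINEAR FORMS}
\subsection{Boundedness in probability}
The space $L^0=L^0(\P)$ carries the topology of convergence in probability,
which is not given by a quasi-norm. We reach it by Nikishin's exhaustion
argument (cf.\ \cite{Mau,Die}).

\begin{theorem}\label{L0}
Let $E,F$ be as in Theorem \ref{abstract}. There is $K$ with the following
property. If a bilinear map $B:E\times F\to L^0$ satisfies
$\P(|B(x,y)|>1)\le\eta$ whenever $\|x\|,\|y\|\le1$, then
\[
\P(|\wt Bu|>s)\le4\eta+2(K/s)^{1/4},\qquad\|u\|_\pi\le1,\ s>0 .
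\]
For spaces of continuous functions $K$ is an absolute constant. Consequently,
every continuous bilinear map $E\times F\to L^0$ extends to a continuous
operator on the projective tensor product of $E$ and $F$.
\end{theorem}
\begin{proof}
Consider finite sequences with $\sum\|x_k\|\le1$ and $\sum\|y_k\|\le1$, and two
independent Rademacher sequences. For a fixed sample point of $B$,
\[
\Big|B\Big(\sum\eps_kx_k,\sum\eps_l'y_l\Big)\Big|\ge\max_k|B(x_k,y_k)|
\]
with probability at least $1/4$, by the symmetry of each sequence. Fubini's
theorem gives
\begin{equation}\label{max}
\P\big(\max_k|B(x_k,y_k)|>1\big)\le4\eta .
\end{equation}

Call an event $A$ of positive probability \emph{bad} if $\P(A)^2|B(x,y)|>1$ on
$A$ for some $x,y$ in the unit balls. Take a maximal disjoint family of bad
events $A_k$, which is countable, with corresponding vectors $x_k,y_k$. Apply
\eqref{max} to the vectors $\P(A_k)x_k$ and $\P(A_k)y_k$. It follows that the
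complement $\Omega_0$ of $\bigcup A_k$ has probability at least $1-4\eta$. By
maximality,
\[
\P(\Omega_0\cap\{|B(x,y)|>r\})\le r^{-1/2},\qquad\|x\|,\|y\|\le1,\ r>0 .
\]
Hence $\E1_{\Omega_0}|B(x,y)|^{1/4}\le2$. Now apply \eqref{convex} to the map
$1_{\Omega_0}B$, with $Z=L^{1/4}$. It gives $\E1_{\Omega_0}|\wt
Bu|^{1/4}\le2K^{1/4}$, and Chebyshev's inequality yields the estimate. For
spaces of continuous functions, take $K$ from the proof of Theorem
\ref{lattices}.

If $B$ is continuous, then for each $\eta>0$ some positive multiple of $B$
satisfies the hypothesis. So $\wt B$ maps the projective unit ball onto a set
bounded in probability.
\end{proof}

Taking $E=F=\ell_\infty^d$ and using \eqref{scalar}, we obtain \eqref{prob}.

\subsection{Random signs}
\begin{theorem}\label{signs}
There is an absolute constant $c>0$ with the following property. For any unit
vectors $u_1,\dots,u_d,v_1,\dots,v_d$ in a Hilbert space there are random signs
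$\sigma_1,\dots,\sigma_d,\tau_1,\dots,\tau_d$ such that, for every real matrix
$(b_{ij})$,
\[
\P\Big(\sum b_{ij}\sigma_i\tau_j\ge
c\,\Big|\sum b_{ij}\langle u_i,v_j\rangle\Big|\Big)\ge c .
\]
\end{theorem}
\begin{proof}
Write $b(x,y)=\sum b_{ij}x_iy_j$ and $\Gamma(b)=\sum b_{ij}\langle
u_i,v_j\rangle$. Let $I=[-1,1]^d\times[-1,1]^d$, and fix $s>8^4C$, with $C$ from
\eqref{prob}. Let $\mathcal B$ be a finite set of matrices with $\Gamma(b)=s$.
By \eqref{prob} with $\eta=1/8$, for every probability on $\mathcal B$ there is
$(x,y)\in I$ such that the set $\{b:|b(x,y)|\ge1\}$ has probability at least
$1/8$. Only finitely many such sets occur. So von Neumann's minimax theorem
gives a probability $\mu$ on $I$ with
\begin{equation}\label{depth}
\mu\{(x,y):|b(x,y)|\ge1\}\ge1/8
\end{equation}
for all $b\in\mathcal B$. For a fixed $b$, the probabilities satisfying
\eqref{depth} form a weakly compact set. Hence a single $\mu$ satisfies
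\eqref{depth} for all $b$ with $\Gamma(b)=s$. By homogeneity,
$\mu\{|b(x,y)|\ge|\Gamma(b)|/s\}\ge1/8$ for every $b$.

Choose $(x,y)$ according to $\mu$. Given $(x,y)$, let $\sigma_i,\tau_j$ be
independent signs with means $x_i/2,\ y_j/2$. The variables
$\xi_i=\sigma_i-x_i/2$ satisfy $\E\xi_i^4\le3(\E\xi_i^2)^2$. Thus every linear
form $\ell$ satisfies $\|\ell(\sigma)\|_4\le2\|\ell(\sigma)\|_2$, and also
$\|\ell(\sigma)\|_2\ge|\ell(x)|/2$. By the Paley--Zygmund inequality,
$|\ell(\sigma)|\ge|\ell(x)|/4$ with conditional probability at least $9/256$.
Apply this to $\sigma$, and then to $\tau$. We find that
$|b(\sigma,\tau)|\ge|\Gamma(b)|/(16s)$ with probability at least
$\frac18(9/256)^2$. Finally, multiply all $\sigma_i$ by one more independent
symmetric sign.
\end{proof}

\begin{remark}
Rounding by a random hyperplane does not have this property. Let $u_i=v_i$ be
the unit vector in the plane with argument $\pi i/d$. The matrix
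$(\sigma_i\tau_j)$ then takes $d$ equally likely, linearly independent values.
Hence some $b$ with $\Gamma(b)\ne0$ vanishes on all but one of them.
\end{remark}

\section{CONCLUDING REMARKS}
\subsection{Double stochastic integrals}
Let $M(A,A')$ be a random variable that depends additively on each of two sets,
taken from two algebras of sets. Assume that the sums $\sum s_it_jM(A_i,A_j')$,
over finite partitions and numbers $|s_i|,|t_j|\le1$, are bounded in
probability. This says only that kernels of the form $f\otimes f'$ can be
integrated.

By \eqref{prob}, the integrals $\iint h\,dM$ are then bounded in probability
over all simple kernels $h(a,a')=\langle u(a),v(a')\rangle$, where $u$ and $v$
take values in the unit sphere of a Hilbert space. Moreover, by Theorem
\ref{L0}, the integral extends continuously to all kernels $\sum f_k\otimes
f_k'$ with simple $f_k,f_k'$ and $\sum\|f_k\|_\infty\|f_k'\|_\infty<\infty$. No
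independence, martingale structure or integrability is required of $M$.

\subsection{Polynomials of higher degree}
Although \eqref{convex} stops at degree two, Grothendieck's inequality has an
extension to all degrees in terms of Gaussian vectors.

\begin{cor}
Let $Z$ have finite cotype and the decoupling property. There is $c$ such that
\[
\|P(\xi)\|_2\le c^k\sqrt{k!}\,\sup_{\|x\|\le1}\|P(x)\|
\]
for every continuous $k$-homogeneous polynomial $P:C(S)\to Z$ and every finite
sum $\xi=\sum g_ix_i$ with $\sum x_i^2\le1$.
\end{cor}
\begin{proof}
Let the supremum be 1, and let $A_0$ be the symmetric $k$-linear map of $P$. By
polarization, $\|A_0\|\le(2^{1/p}e)^k$. Put
$A_{r+1}=\sum_iA_r(x_i,x_i,\cdot,\dots,\cdot)$. Theorem \ref{lattices} gives
$\|A_r\|\le K^r\|A_0\|$. Let $f_r$ be the composition of $A_r$ with the map
$h\mapsto\sum h_ix_i$ in every variable. Wick's formula reads
\[
P(\xi)=\sum_{r\le k/2}\frac{k!}{2^r\,r!\,(k-2r)!}\,Q_{k-2r}(f_r).
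\]
Lemma \ref{little} extends to $C(S)$ by partitions of unity. Applying it to one
variable at a time, and then using \eqref{homdec}, we get
\[
\|Q_{k-2r}(f_r)\|_2\le(c_0C)^{k-2r}\sqrt{(k-2r)!}\,\|A_r\| .
\]
It remains to note that $k!/\big(2^rr!\sqrt{(k-2r)!}\big)\le2^{k/2}\sqrt{k!}$,
and that the sum has at most $k+1$ terms.
\end{proof}

The real polynomial $P(x)=x(s)^k$ shows that the factor $\sqrt{k!}$ is needed.
\medskip

\noindent{\bf Problem.} We do not know whether two of our assumptions are
necessary. Does \eqref{GT} hold in every quasi-Banach space in which Rademacher
quadratic forms can be decoupled, with no condition on the cotype? Does Theorem
\ref{L0} hold without the approximation property?

\end{document}
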